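\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\rk}{rk}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Weisfeiler-Leman on all graphs of twin-width~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twin-width measures how far a graph is from being reducible to a single vertex by merging twins. Heinrich, Lichter, Pakhomenko, and Raßmann proved that graphs of twin-width~$2$ without a semi-induced half-graph $H_t$ have rank-width at most $22t+170$, and hence Weisfeiler-Leman dimension $O(t)$. They left open whether the dimension is bounded on all graphs of twin-width~$2$. We prove that it is. Consequently, these graphs can be tested for isomorphism and canonized in polynomial time, even if no contraction sequence is given.

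We also lower the rank-width bound to $2t+2$, which is optimal up to an additive constant. Finally, we show that the Weisfeiler-Leman dimension of the graphs of twin-width~$1$, and indeed of all permutation graphs, is exactly~$2$.
\end{abstract}

\section{Introduction}

A graph has twin-width at most $d$ if its vertices can be merged into one set, two sets at a time, so that each set is always connected homogeneously to all but at most $d$ of the others~\cite{tww1}. Although such a sequence of merges makes first-order model checking tractable, it need not help with graph isomorphism. Long subdivisions of arbitrary graphs have twin-width at most~$4$~\cite{BBD}, so the full isomorphism problem is already present at that width.

The standard combinatorial approach to isomorphism is the $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL), which refines a coloring of the $k$-tuples of vertices and runs in polynomial time for fixed $k$. The least $k$ for which it identifies every graph of a class is the \emph{WL-dimension} of the class. Heinrich, Lichter, Pakhomenko, and Raßmann~\cite{HLPR} showed that this dimension is $2$ or $3$ for twin-width~$1$ and unbounded for twin-width~$4$. For twin-width~$2$ they treated the stable case: if the half-graph $H_t$ is excluded as a semi-induced subgraph, then the rank-width is at most $22t+170$. By a theorem of Grohe and Neuen~\cite{GN}, the WL-dimension is then $O(t)$. This route cannot reach all graphs of twin-width~$2$, since their rank-width is unbounded.

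\paragraph*{Our results.}
Our main result is that every graph of twin-width at most~$2$ has WL-dimension at most $591$ (Theorem~\ref{thm:main}). We have not tried to optimize the constant. It follows that isomorphism and canonization are in polynomial time on this class. Both the boundedness of the dimension and the complexity of isomorphism were left open in~\cite{HLPR}. The proof finds balanced cuts which may have large rank, but across which adjacency is determined by the vertex colors once we individualize $42$ vertices and run color refinement.

For twin-width~$1$, we show that the dimension is $2$, which answers another question of~\cite{HLPR}. Our argument covers all permutation graphs (Theorem~\ref{thm:perm}), for which the best previous bound was $18$, due to Guo, Gavrilyuk, and Ponomarenko~\cite{GGP}.

Lastly, we determine the largest rank-width of a graph of twin-width at most~$2$ without a semi-induced $H_t$ up to an additive constant: it lies between $2t-4$ and $2t+2$ (Theorems~\ref{thm:rw} and~\ref{thm:lower}). The decomposition behind the upper bound has mim-width at most $4$ for every graph of twin-width at most~$2$.

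\paragraph*{Further related work.}
The structural study of twin-width~$2$ goes back to Bergougnoux et al.~\cite{BGGHPS}, who bounded the tree-width in the sparse case. Like them, we look at the surroundings of a part that contains many vertices of a prescribed set. The insight that inner edges of red paths give rise to chain graphs is from~\cite{HLPR}. Bonnet and Chang~\cite{BC} recently proved that twin-width~$2$ implies mim-width at most~$8$. They move a set called a \emph{fringe} across each inner red edge. Section~\ref{sec:stable} sharpens their construction, and Lemma~\ref{lem:edge} uses a larger kind of fringe.

Our use of flips and of row and column bases comes from the proof of Grohe and Neuen that rank-width $r$ implies WL-dimension at most $3r+4$~\cite{GN}; see~\cite{Kal} for an improvement to $3r+1$. That permutation graphs have bounded WL-dimension first followed from work of Grußien~\cite{Gru}.

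\section{Preliminaries}

\paragraph*{Graphs}
Graphs are finite and simple. They may carry a vertex coloring, which isomorphisms must preserve and width parameters ignore. For distinct vertices, we let $e(u,v)=1$ if $u$ and $v$ are adjacent and $e(u,v)=0$ otherwise. A vertex $z\notin\{x,y\}$ \emph{separates} $x$ and $y$ if $e(z,x)\neq e(z,y)$. Disjoint sets $A$ and $B$ are \emph{homogeneous} to each other if $e$ is constant on $A\times B$, and we use the same word for single vertices. The bipartite graph of edges between $A$ and $B$ is $G[A,B]$. A \emph{cut} is a partition $(X,Y)$ of $V(G)$ into two sides.

\paragraph*{Twin-width}
A \emph{partition sequence} $\cP_n,\dots,\cP_1$ of an $n$-vertex graph starts with the partition into singletons and merges two parts in each step. We call $i$ the \emph{level} of $\cP_i$. Thus, in passing from level $i$ to level $i+1$, one part is \emph{split} into two \emph{halves}. The \emph{red graph} $\cR_i$ has vertex set $\cP_i$, and two parts are joined by a red edge if they are not homogeneous. In a \emph{$d$-partition sequence} all red graphs have maximum degree at most $d$, and the \emph{twin-width} is the least $d$ for which such a sequence exists.

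A \emph{lift} of an edge $PQ$ of $\cR_i$ is an edge of $\cR_{i+1}$ with one end inside $P$ and the other inside $Q$. Homogeneity passes to subsets, so every edge of $\cR_{i+1}$ is a lift or joins the two halves.

\begin{lemma}\label{lem:split}
In a $2$-partition sequence, let $Q$ have degree $2$ in $\cR_i$. If a red neighbor of $Q$ is split in passing to level $i+1$, then one of its halves is homogeneous to $Q$. In particular, a red edge whose ends both have red degree $2$ has at most one lift.
\end{lemma}
\begin{proof}
The other red neighbor of $Q$ is still a part, so otherwise $Q$ has degree $3$ in $\cR_{i+1}$.
\end{proof}

\paragraph*{Rank-width and mim-width}
We write $\rk(A,B)$ for the $\mathbb{F}_2$-rank of the matrix $(e(a,b))_{a\in A,b\in B}$. A \emph{decomposition} of $G$ is a rooted binary tree with leaf set $V(G)$. Each node defines a cut, with the leaves below the node on one side. The \emph{rank-width} of $G$ is the least $r$ such that all cuts of some decomposition have rank at most $r$. \emph{Mim-width} is defined likewise, measuring a cut $(X,Y)$ by the size of a largest induced matching of $G[X,Y]$.

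\paragraph*{Weisfeiler-Leman algorithms}
We work with the \emph{bijective $k$-pebble game} $\BP_k(G,H)$. A position is a set of at most $k$ pairs from $V(G)\times V(H)$, initially empty. We abbreviate $\{(x,x'),(y,y')\}$ to $(xy,x'y')$. Spoiler may delete pairs. If there are fewer than $k$ pairs, he may instead have Duplicator choose a bijection $b\colon V(G)\to V(H)$ and then add a pair $(v,b(v))$. He wins if the orders of the graphs differ or a position is not a partial isomorphism. The algorithm $k$-WL distinguishes $G$ and $H$ exactly if Spoiler wins $\BP_{k+1}(G,H)$~\cite{CFI,Hella}. It \emph{identifies} $G$ if it distinguishes $G$ from every graph not isomorphic to $G$.

A position is \emph{safe} if Duplicator can play from it forever without losing. Subsets of safe positions are safe. In a safe position with fewer than $k$ pairs, she has a \emph{safe bijection}, for which every choice of Spoiler leads to a safe position.

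A partition of $V(G)$ is \emph{equitable} if, for all classes $C$ and $D$, the vertices of $C$ have equally many neighbors in $D$. For $S\subseteq V(G)$, the \emph{$S$-classes} are the classes of the coarsest equitable partition that refines the vertex coloring and in which the vertices of $S$ are singletons. This is the partition that color refinement computes after individualizing $S$. It becomes finer as $S$ grows, and no vertex of $S$ separates two vertices of one $S$-class.

For a safe position $\alpha$, give each of its pairs a new color and run color refinement on the disjoint union of $G$ and $H$. We call the resulting colors \emph{$\alpha$-colors}. Their classes in $G$ are the $S$-classes, where $S$ is the set of pebbled vertices of $G$. The $\alpha$-color of a vertex determines its $\beta$-color for all $\beta\subseteq\alpha$. Since two spare pebble pairs simulate color refinement, we have the following standard fact.

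\begin{lemma}[\cite{CFI,Hella}]\label{lem:cr}
Let $\alpha$ be a safe position of $\BP_k(G,H)$ with $|\alpha|\le k-2$. Then every safe bijection preserves $\alpha$-colors. In particular, each $\alpha$-color occurs equally often in $G$ and $H$.
\end{lemma}

\paragraph*{Half-graphs and chain graphs}
A graph is \emph{$H_t$-semi-free} if it has no distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_i$ and $b_j$ are adjacent exactly for $i\le j$. A \emph{switch} is a tuple $(x,x',y,y')$ of distinct vertices with
\[e(x,y)=e(x',y')\neq e(x,y')=e(x',y).\]
It is a switch of $G[A,B]$ if $x,x'\in A$ and $y,y'\in B$. We call $G[A,B]$ a \emph{chain graph} if it has no switch, or equivalently, if the sets $N(a)\cap B$ for $a\in A$ are linearly ordered by inclusion. These are the partial half-graphs of~\cite{HLPR}. A chain graph of rank at least $t$ has nonempty neighborhoods $N_1\supsetneq\dots\supsetneq N_t$, which yield a semi-induced $H_t$. So chain graphs in an $H_t$-semi-free graph have rank at most $t-1$.

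\section{Twin-width 1}

A \emph{permutation graph} is a graph with two linear orders $<_1$ and $<_2$ of its vertices such that the edges are the pairs on which the orders disagree. This class is closed under complements and induced subgraphs, and it contains all graphs of twin-width at most~$1$~\cite{AJKPRW}. As in~\cite{GGP,HLPR}, we treat prime graphs first.

\subsection{Prime permutation graphs}

A \emph{module} is a nonempty vertex set that is homogeneous to each vertex outside it. A graph $G$ is \emph{prime} if its only modules are $V(G)$ and the singletons.

\begin{lemma}\label{lem:prime}
Every prime permutation graph has a vertex $v$ such that all $\{v\}$-classes are singletons.
\end{lemma}
\begin{proof}
Let $v$ be the first vertex of $<_1$, and call a set \emph{closed} if it is a union of $\{v\}$-classes. Cutting $<_j$ after every closed initial segment gives a partition $\cI_j$ of the vertices into closed intervals of $<_j$. Note that $\{v\}\in\cI_1$.

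Suppose that some member of $\cI_2$ is not contained in a member of $\cI_1$. Then it contains consecutive vertices $u<_2u'$ from different members of $\cI_1$. The initial segment of $<_2$ ending in $u$ is not closed, so some class $C$ contains vertices $c\le_2u$ and $c'\ge_2u'$. Let $J\in\cI_1$ contain $C$. Some $w\in\{u,u'\}$ lies in another member $J'$ of $\cI_1$. We have $c<_2w<_2c'$, whereas $c$ and $c'$ lie on the same side of $w$ in $<_1$. Hence $w$ separates $c$ and $c'$.

The class $D$ of $w$ is contained in $J'$. Adjacency between $J$ and $J'$ is determined by $<_2$ alone, so $G[C,D]$ is a chain graph. As $c$ and $c'$ have equally many neighbors in $D$, they have the same neighbors in $D$, a contradiction.

Thus $\cI_2$ refines $\cI_1$, and by symmetry $\cI_1=\cI_2$. A common interval of both orders is a module. Since $\{v\}\in\cI_1$ and the graph is prime, all members of $\cI_1$ are singletons.
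\end{proof}

\subsection{From prime graphs to all permutation graphs}

A \emph{maximal module} is inclusion-maximal among the modules other than $V(G)$. If $G$ has at least two vertices and both $G$ and its complement are connected, then the maximal modules partition $V(G)$ and the quotient by this partition is prime~\cite{Gallai}. The next lemma also appears in~\cite{HLPR}. We give a different, short proof.

\begin{lemma}\label{lem:modules}
Let $G$, $H$, and their complements be connected, and let $(xy,x'y')$ be safe in $\BP_3(G,H)$, where $x\ne y$. Then $x$ and $y$ share a maximal module if and only if $x'$ and $y'$ do.
\end{lemma}
\begin{proof}
Call a pair of distinct vertices \emph{inner} if it lies in a maximal module, and \emph{outer} otherwise. If $w$ separates $u$ and $v$, we allow a \emph{step} from $\{u,v\}$ to $\{u,w\}$ or $\{v,w\}$. Steps from inner pairs lead to inner pairs.

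Let $\{u,v\}$ be outer. The vertex $u$ and all $w$ for which $\{u,w\}$ can be reached from $\{u,v\}$ form a module. It contains $u$ and $v$, so it is $V(G)$. Any outer pair $\{w,z\}$ has an element, say $w$, outside the maximal module of $u$, and can therefore be reached via the outer pair $\{u,w\}$.

Let $d(u,v)$ be the number of vertices separating $u$ and $v$, and let $M$ be a largest maximal module. Inner pairs have $d<|M|$. By the connectivity assumptions, $M$ has both a neighbor and a non-neighbor outside $M$, and this pair has $d\geq|M|$. Consequently, a pair is outer if and only if a pair maximizing $d$ can be reached from it. The same holds in $H$.

Safe positions preserve $d$, so its maximum is the same in both graphs. Spoiler can perform a step by pebbling the separating vertex and lifting one of the other pebbles. If Duplicator plays safely, this is a step in the other graph as well. The claim follows.
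\end{proof}

\begin{theorem}\label{thm:perm}
The algorithm $2$-WL identifies every colored permutation graph. The class of permutation graphs and the class of graphs of twin-width~$1$ both have WL-dimension exactly~$2$.
\end{theorem}
\begin{proof}
Let $G$ be a permutation graph and suppose Duplicator wins $\BP_3(G,H)$. We show $G\cong H$ by induction on $|V(G)|$, which we may assume to be at least $2$. With three pebbles Spoiler can walk along a path of edges or of non-edges. So, after complementing both graphs if necessary, either both are disconnected or Lemma~\ref{lem:modules} applies. Let $M(x)$ be the component of $x$ in the first case and its maximal module in the second. In both cases, safe positions preserve the relation $M(x)=M(y)$.

If $(x,x')$ is safe, then Duplicator wins $\BP_3(G[M(x)],H[M(x')])$. Indeed, as long as a pair from $M(x)\times M(x')$ is pebbled, her safe bijections map $M(x)$ onto $M(x')$, and in the empty position she uses a safe bijection for $(x,x')$. By induction, safe positions therefore preserve the isomorphism type of $G[M(x)]$. In the disconnected case, a safe bijection now shows that $G$ and $H$ have equally many components of each type.

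In the other case, let $G^*$ and $H^*$ be the quotients, with each module colored by its isomorphism type. Then $G^*$ is a prime permutation graph. Let $M(x)$ be its vertex given by Lemma~\ref{lem:prime}, and let $(x,x')$ be safe. Run color refinement on $G^*$ and $H^*$ with $M(x)$ and $M(x')$ individualized.

We claim that $M(y)$ and $M(y')$ have the same color after $r$ rounds whenever $(xy,x'y')$ is safe. For $r=0$ this was shown above. If it holds for $r$, then a safe bijection for $(xy,x'y')$ preserves the round-$r$ color of the module of a vertex, its adjacency to $y$, and its membership in $M(y)$. The color of a module determines its size. Dividing by this size, we see that $M(y)$ and $M(y')$ have equally many neighbors of each round-$r$ color, which proves the claim for $r+1$.

In the same way, a safe bijection for $(x,x')$ shows that each final color occurs equally often in $G^*$ and $H^*$, and hence once. So the colors define an isomorphism $G^*\to H^*$, which extends to an isomorphism $G\to H$.

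For the lower bound, the disjoint union of two triangles and a four-vertex path has twin-width~$1$. It is not distinguished by $1$-WL from the union of a six-cycle and the same path.
\end{proof}

\section{Twin-width 2}

We first reduce the main theorem to the existence of certain balanced cuts. We then study a single red edge, and finally assemble a suitable cut from at most two such edges.

\subsection{Resolved cuts and the pebble game}

\begin{definition}
A set $S\subseteq V(G)$ \emph{resolves} a cut if any two vertices that lie in the same $S$-class and on the same side have the same neighbors on the other side.
\end{definition}

A cut of rank $r$ is resolved by the $2r$ vertices of a row basis and a column basis. The following lemma is proved in~\cite{GN} for such sets, and the argument carries over.

\begin{lemma}\label{lem:flip}
If $S$ resolves $(X,Y)$, then there is a symmetric $\{0,1\}$-valued function $f$ on pairs of $S$-classes such that $e(x,y)=f(C,D)$ for all $x\in C\cap X$ and $y\in D\cap Y$.
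\end{lemma}
\begin{proof}
By assumption, $e$ is constant on each set $(C\cap X)\times(D\cap Y)$. It remains to rule out classes $C\neq D$ that both meet both sides, with $e=1$ on $(C\cap X)\times(D\cap Y)$ and $e=0$ on $(C\cap Y)\times(D\cap X)$. In that situation the vertices of $C\cap X$ have at least $|D\cap Y|$ neighbors in $D$, and those of $C\cap Y$ have at most that many. By equitability, $N(c)\cap D=D\cap Y$ for all $c\in C$. But then some vertices of $D$ have neighbors in $C$ and others do not.
\end{proof}

To keep the number of pebbles bounded, we repeatedly cut the set of pebbled vertices in a balanced way, as in the classical approximation of tree-width~\cite{RS}.

\begin{lemma}\label{lem:game}
Let $m$ and $p$ be positive integers. Suppose that for every set $W$ of $m$ vertices of $G$, some cut has more than $p$ vertices of $W$ on each side and is resolved by at most $p$ vertices. Then $(m+p+2)$-WL identifies $G$.
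\end{lemma}
\begin{proof}
A \emph{$T$-block} is a union $K$ of $T$-classes such that every $T$-class inside $K$ is homogeneous to every $T$-class outside $K$. Intersections and differences of $T$-blocks are $T$-blocks, and a $T$-block remains a block when $T$ grows. Moreover:
\begin{equation}\label{eq:local}
\text{If $K$ is a $T$-block and $U\cap K=\emptyset$, the $T$-classes inside $K$ are $(T\cup U)$-classes.}
\end{equation}
This holds because these classes and the singletons outside $K$ form an equitable partition.

Suppose that Duplicator wins $\BP_{m+p+3}(G,H)$ although $G\not\cong H$. Then $|V(G)|>m$. All positions below are safe and have at most $m+p+1$ pairs, so Lemma~\ref{lem:cr} applies to them. A \emph{block of a position $\alpha$} is a $T$-block $K$, where $T$ is the set of pebbled vertices of $G$. The vertices of $H$ whose $\alpha$-colors occur in $K$ form the \emph{counterpart} $K'$ of $K$. It is a block in $H$, since class sizes and degrees between classes agree in the two graphs. We call $K$ \emph{bad} if no isomorphism $G[K]\to H[K']$ preserves $\alpha$-colors. A bad block stays bad when $\alpha$ is extended, and $V(G)$ is bad for the empty position.

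Choose a position $\alpha$ with $|\alpha|\le m$ and a bad block $K$ of $\alpha$ so that $|K|$ is minimum. By extending $\alpha$, we may assume that its set $W$ of pebbled vertices has size $m$. Take a cut $(X,Y)$ and a resolving set $S$ for $W$ as in the hypothesis. Extend $\alpha$ to a position $\beta=\alpha\cup\sigma$, where $\sigma$ consists of the pairs on $S$.

Read the function $f$ of Lemma~\ref{lem:flip} as a function on pairs of $\sigma$-colors. Let $G^f$ and $H^f$ arise from $G$ and $H$ by complementing all vertex pairs whose colors have $f$-value $1$. Every component of $G^f$ lies in $X$ or in $Y$. Since $K$ is bad, $G^f[K]$ and $H^f[K']$ are not isomorphic as $\beta$-colored graphs.

Partition $K$ by the components of $G^f$, and $K'$ by those of $H^f$. A safe bijection $b$ for $\beta$ maps $K$ onto $K'$. If it sent every vertex to a member of the partition of the same $\beta$-colored isomorphism type as its own, then each type would occur equally often on both sides, giving $G^f[K]\cong H^f[K']$. So there is $c\in K$ such that, for the component $M$ of $c$ in $G^f$ and the component $M'$ of $c'=b(c)$ in $H^f$,
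\begin{equation}\label{eq:noniso}
G^f[K\cap M]\not\cong H^f[K'\cap M']\quad\text{as $\beta$-colored graphs.}
\end{equation}
Put $\gamma=\beta\cup\{(c,c')\}$ and $\tau=\sigma\cup\{(c,c')\}$.

The $\tau$-colors refine the $\sigma$-colors and occur equally often in both graphs, so they are also equitable on the disjoint union of $G^f$ and $H^f$. Hence they determine the distance from $\{c,c'\}$ in this graph. Between $M$ and the rest of $G$, adjacency is given by $f$. Thus $M$ is a block of $\tau$ with counterpart $M'$. By~\eqref{eq:noniso}, $K\cap M$ is a bad block of $\gamma$. So is $L=(K\cap M)\setminus\{c\}$, because $\{c\}$ is a block and a color-preserving isomorphism on $L$ would extend by $c\mapsto c'$.

Say $M\subseteq X$. Let $\delta$ be the restriction of $\gamma$ to $(W\cap X)\cup S\cup\{c\}$, so that
\[|\delta|\le(m-p-1)+p+1=m.\]
As $\tau\subseteq\delta$, the set $M$ is a block of $\delta$. The deleted pebbles lie outside $M$ in $G$, and hence outside $M'$ in $H$. By~\eqref{eq:local}, applied in both graphs, the $\delta$-colors and the $\gamma$-colors have the same classes in $M$ and in $M'$, and so they match these classes in the same way. Therefore $L$ is a bad block of $\delta$. Since $|L|<|K|$, this contradicts the choice of $K$.
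\end{proof}

\subsection{Cuts along a single red edge}

A cut that is a chain graph need not be resolved by few vertices. For example, take vertices $x_r,x_r',y_r,y_r'$ for $1\le r\le q$, the edges $x_ry_r$ and $x_r'y_r'$, and all edges between $\{x_r,x_r'\}$ and $\{y_s,y_s'\}$ for $r<s$. The cut with side $\{y_1,\dots,y_q\}$ is a chain graph. However, exchanging primed and unprimed vertices at any one index is an automorphism, so a resolving set needs $q$ vertices. We must therefore also control switches with three vertices on one side. Part~(c) of the next lemma deals with one kind of these.

\begin{lemma}\label{lem:edge}
Let $AB$ be a red edge at level $i$ of a $2$-partition sequence. Let $A^-$ and $B^+$ be the other red neighbors of $A$ and $B$, respectively, or empty if there is none. Then there is a union $F$ of at most two parts of some level, called \emph{pieces}, with the following properties.
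\begin{enumerate}
\item Either $F\subseteq A^-\cup A$ and each piece is homogeneous to every vertex outside $F\cup B$, or $F\subseteq B\cup B^+$ and each piece is homogeneous to every vertex outside $F\cup A$.
\item Every switch $(x,x',y,y')$ of $G[A,B]$ has $x,x'\in F$ or $y,y'\in F$. In particular, $G[A\setminus F,B\setminus F]$ is a chain graph.
\item There is one vertex $s_A$ that separates $y$ and $y'$ for all switches $(x,x',y,y')$ with $x,x'\in A\setminus F$, $y\in B\setminus F$, and $y'\in A^-$. There is a corresponding vertex $s_B$ with the roles of $A,A^-$ and $B,B^+$ exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
At a level $h\geq i$, call a red edge $LR$ with $L\subseteq A$ and $R\subseteq B$ a \emph{crossing edge}. The level is \emph{regular} if it has exactly one crossing edge $LR$, and $L$, $R$, and their red neighbors all have red degree~$2$. Level $n$ is not regular. Let $\ell\geq i$ be the least level that is not regular. It has at most one crossing edge. This is clear if $\ell=i$ and follows from Lemma~\ref{lem:split} otherwise.

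If level $\ell$ has no crossing edge, put $F=\emptyset$. Otherwise let $LR$ be this edge. Up to exchanging the two sides, either $L$ has red degree $1$ and we put $F=L$, or the other red neighbor $L^-$ of $L$ has red degree $1$ and we put $F=L^-\cup L$. In the latter case $L^-\subseteq A^-\cup A$, since $LR$ is the only crossing edge. The only edge of $\cR_\ell$ leaving $F$ is $LR$, which proves~(a).

For (b), let $h\le\ell$ be the largest level at which $x,x'$ share a part and $y,y'$ share a part. Then $h\geq i$, and these two parts form the crossing edge. If $h<\ell$, the next split divides one of the two pairs, and neither half is homogeneous to the part containing the other pair. This contradicts Lemma~\ref{lem:split}. So $h=\ell$, and one of the two parts lies in $F$.

For (c), call the switches in question \emph{critical}, and assume that one exists. Suppose that the vertices $x,x'$ of a critical switch share a part at a level between $i$ and $\ell$. Then this part and the part of $y$ form the crossing edge. As $x,y\notin F$, the level is not $\ell$.

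Let $h$ be the largest level at which $x,x'$ share a part for \emph{every} critical switch. We have just seen that $i\le h<\ell$, so $h$ is regular. Let $LR$ now be its crossing edge and $L^-$ the other red neighbor of $L$. Every critical switch satisfies
\[x,x'\in L,\qquad y\in R,\qquad y'\in L^-.\]
By the choice of $h$, the next split divides $L$ into halves $L_1$ and $L_2$, and some critical switch $(x_1,x_2,y_0,y_0')$ has $x_1\in L_1$ and $x_2\in L_2$. By Lemma~\ref{lem:split}, we may number the halves so that $e$ has a constant value $\eps$ on $L_2\times L^-$. Then $e(x_1,y_0)=\eps$ and $e(x_2,y_0)=1-\eps$.

We claim that for every critical switch $(x,x',y,y')$, some $z\in L_2\setminus F$ has $e(z,y)=1-\eps$. If $L_2$ is homogeneous to $R$, take $z=x_2$. Otherwise $L_1$ is homogeneous to $R$ by Lemma~\ref{lem:split}, with value $e(x_1,y_0)=\eps$. Then the vertex $z\in\{x,x'\}$ with $e(z,y)=1-\eps$ lies in $L_2$.

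By (b), the sets $\{y\in B\setminus F: e(z,y)=1-\eps\}$ for $z\in L_2\setminus F$ are linearly ordered by inclusion. Let $s_A\in L_2\setminus F$ have the largest one. For every critical switch we get $e(s_A,y)=1-\eps$ and $e(s_A,y')=\eps$. This argument did not depend on which side contains $F$, so $s_B$ is found in the same way.
\end{proof}

\subsection{Graphs of twin-width 2 have bounded WL-dimension}

Lemma~\ref{lem:edge} says nothing about switches with three vertices in $A$ and one in $B$. We make these harmless by cutting only along red edges whose ends are told apart by a single vertex.

Fix a $2$-partition sequence of $G$. A red edge $PQ$ is \emph{marked} if some vertex outside $P\cup Q$, called a \emph{marker}, is adjacent to all vertices of one end and to no vertex of the other. A \emph{cluster} of level $i$ is the union of the parts in a component of $\cR_i$ after deleting the marked edges. A cluster may consist of many parts, but from the outside it behaves like one, and it breaks up slowly.

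\begin{lemma}\label{lem:cluster}
Clusters have the following properties.
\begin{enumerate}
\item Consider a set of parts that is connected by unmarked red edges. A vertex outside these parts that is homogeneous to each of them is homogeneous to their union.
\item In passing from level $i$ to level $i+1$, one cluster is partitioned into at most four clusters, and all others are unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex violating (a) would be a marker of one of the connecting edges. For (b), let $P$ be the part that is split. Lifts of marked edges are marked, so each new cluster lies in an old one. Unmarked red edges not incident with $P$ remain red and unmarked. Deleting $P$ from a path or cycle leaves at most two components, and the halves of $P$ add at most two more.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $p=42$, let $G$ have twin-width at most $2$, and let $W$ be a set of $13p+1$ vertices. Then some cut has more than $p$ vertices of $W$ on each side and is resolved by at most $p$ vertices.
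\end{lemma}
\begin{proof}
Let $i$ be the largest level with a cluster $Z$ such that $|Z\cap W|>p$. Then $i<n$. By Lemma~\ref{lem:cluster}(b), we have $|Z\cap W|\le4p$, and every other cluster of level $i$ has at most $p$ vertices of $W$. So a cut is balanced as required whenever one side contains $Z$ and meets at most eight other clusters.

Consider the component of $\cR_i$ containing the parts of $Z$. If it consists of at most nine clusters, let $X$ be their union. By Lemma~\ref{lem:cluster}(a), the cut with side $X$ has rank at most $9$, so it is resolved by at most $18$ vertices. We may thus assume that the component, which is a path or a cycle, has at least ten clusters.

\smallskip\noindent\emph{The cut.}
Let $Z_{-4},\dots,Z_4$ be consecutive clusters along the component with $Z_0=Z$, where those beyond an end of a path are empty. They are pairwise disjoint. Put $X_0=Z_{-2}\cup\dots\cup Z_2$ and $Y_0=V(G)\setminus X_0$. At most two red edges leave $X_0$, one from $Z_2$ to $Z_3$ and one from $Z_{-2}$ to $Z_{-3}$. We denote those that exist by $A_jB_j$, where $A_j\subseteq X_0$. They are marked, as they join different clusters.

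In the notation of Lemma~\ref{lem:edge}, we have $A_j^-\subseteq X_0$ and $B_j^+\subseteq Y_0$. The set $A_j^-\cup A_j\cup B_j\cup B_j^+$ lies in $Z_1\cup\dots\cup Z_4$ for one edge and in $Z_{-4}\cup\dots\cup Z_{-1}$ for the other. Let $F_j$ be the set provided by the lemma, and obtain $(X,Y)$ from $(X_0,Y_0)$ by moving each $F_j$ to the other side. Since $Z\subseteq X\subseteq Z_{-4}\cup\dots\cup Z_4$, this cut is balanced.

Write $A_j^*=A_j\setminus F_j\subseteq X$ and $B_j^*=B_j\setminus F_j\subseteq Y$. If $F_j$ was moved to $Y$, then $F_j\cup B_j\subseteq Y$, and if it was moved to $X$, then $F_j\cup A_j\subseteq X$. So by Lemma~\ref{lem:edge}(a), the vertices of a piece all have the same neighbors across $(X,Y)$.

\smallskip\noindent\emph{The set $S$.}
We choose three groups of vertices. For the first group, we claim that
\[\rk\Bigl(X,\;Y\setminus\bigcup\nolimits_jB_j^*\Bigr)\le9
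\qquad\text{and}\qquad
\rk\Bigl(X\setminus\bigcup\nolimits_jA_j^*,\;Y\Bigr)\le9.\]
Deleting the at most four pieces lowers either rank by at most $4$. What remains is a submatrix of the matrix between $X_0$ and $Y_0\setminus\bigcup_jB_j$, or of the one between $X_0\setminus\bigcup_jA_j$ and $Y_0$. In neither case does a red edge join the two sets. The parts of a cluster stay connected by unmarked edges when the end part $A_j$ is removed. So by Lemma~\ref{lem:cluster}(a), both matrices have at most five distinct rows, and the claim follows. We put a column basis of the first displayed matrix and a row basis of the second into $S$. These are at most $18$ vertices.

For the second group, we find a set $D_j\subseteq B_j^*$ with the following property:
\begin{equation}\label{eq:test}
\text{If $x\in X\setminus A_j^*$ and $x'\in X$ are separated by a vertex of $B_j^*$, then also by one of $D_j$.}
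\end{equation}
Call $N(x)\cap B_j^*$ the \emph{trace} of $x\in X$. By Lemma~\ref{lem:edge}(b), we can order $B_j^*$ so that the traces of the vertices in $A_j^*$ are initial segments. A vertex of $X\setminus(A_j^*\cup F_j)$ lies outside $A_j\cup B_j\cup B_j^+$, so its trace is $\emptyset$ or $B_j^*$. If $F_j$ was moved to $X$, its pieces contribute at most two further traces.

An initial segment equals a given set $E\subseteq B_j^*$ as soon as it contains the last element of $E$ and omits the first element of $B_j^*\setminus E$, as far as these exist. We put these elements into $D_j$ for $E=\emptyset$, for $E=B_j^*$, and for the traces of the pieces of $F_j$ in $X$. If there are two such pieces with different traces, we add a vertex on which they differ. Then~\eqref{eq:test} holds. We have $|D_j|\le7$ if $F_j$ meets $X$, and $|D_j|\le2$ otherwise. Define $D_j'\subseteq A_j^*$ symmetrically, and put $D_j\cup D_j'$ into $S$. These are at most $9$ vertices for each $j$.

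The third group consists of a marker of $A_jB_j$ and the vertices $s_{A_j}$ and $s_{B_j}$ of Lemma~\ref{lem:edge}(c), for each $j$. Altogether, $|S|\le18+2\cdot9+2\cdot3=p$.

\smallskip\noindent\emph{The set $S$ resolves the cut.}
Suppose that $x,x'\in X$ lie in one $S$-class and are separated by $y\in Y$. No vertex of $S$ separates them. By the choice of the first group, $y\in B_j^*$ for some $j$. By~\eqref{eq:test}, both $x$ and $x'$ lie in $A_j^*$.

Let $C$ be the $S$-class of $y$. The marker separates $y$ from every vertex of $A_j$, so $C\cap A_j=\emptyset$. Since $x$ and $x'$ have equally many neighbors in $C$, there is $y'\in C$ such that $(x,x',y,y')$ is a switch. This vertex lies outside $A_j$ and separates two vertices of $A_j$, so $y'\in B_j\cup A_j^-$. As $x,y\notin F_j$, Lemma~\ref{lem:edge}(b) excludes $y'\in B_j$. If $y'\in A_j^-$, then $s_{A_j}\in S$ separates $y$ and $y'$, although they lie in one $S$-class. This is a contradiction. The argument for two vertices of $Y$ is symmetric.
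\end{proof}

Lemmas~\ref{lem:game} and~\ref{lem:cut}, with $p=42$ and $m=547$, give the main result.

\begin{theorem}\label{thm:main}
The algorithm $591$-WL identifies every colored graph of twin-width at most~$2$.
\end{theorem}

If $k$-WL identifies all colored graphs of a class, then the class can be canonized in time $O(n^{k+3}\log n)$; see~\cite[Section~2]{GN}. Hence we obtain the following.

\begin{corollary}
Isomorphism and canonization of graphs of twin-width at most $2$ are solvable in polynomial time. The algorithms do not need a partition sequence.
\end{corollary}

\section{Stable classes of twin-width 2}\label{sec:stable}

\subsection{An upper bound on the rank-width}

We use the fringes of Bonnet and Chang~\cite{BC}, which we define recursively and for all red edges. This lets us build the decomposition tree so that each cut involves at most two red edges.

\begin{theorem}\label{thm:rw}
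Every graph of twin-width at most $2$ has mim-width at most $4$. If it is $H_t$-semi-free, then it has rank-width at most $2t+2$.
\end{theorem}
\begin{proof}
Fix a $2$-partition sequence. Going down from level $n$, we assign to each red edge a \emph{fringe}, which is a subset of one of its ends. If the edge has an end of red degree $1$, we call the edge \emph{pendant}, declare one such end to be its \emph{tip}, and take the tip as its fringe. Any other edge has at most one lift by Lemma~\ref{lem:split}. It inherits the fringe of its lift, and has the empty fringe if there is no lift. For a red edge $PQ$ with fringe $F\subseteq Q$, we have:
\begin{enumerate}
\item $F$ is homogeneous to every vertex outside $F\cup P$,
\item $G[P,Q\setminus F]$ is a chain graph, and
\item $F$ is disjoint from the other fringes of the same level.
\end{enumerate}
These statements are immediate for pendant edges. For the other edges they follow by induction, where for (b) we note that a vertex homogeneous to the opposite end lies in no switch.

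\smallskip\noindent\emph{Regions.}
At each level, move every fringe to the other end of its edge. This turns each part into a possibly empty set, its \emph{region}. The regions of a level partition $V(G)$. Let $o(P)$ be the red neighbor of $P$ if $P$ is a tip, and $o(P)=P$ otherwise. We claim that if $P_0\in\cP_{i+1}$ lies in $P\in\cP_i$, then the region of $P_0$ lies in the region of $o(P)$.

Let $v$ be in the region of $P_0$, and let $Q_0\in\cP_{i+1}$ and $Q\in\cP_i$ be the parts containing $v$. If $v$ lies in a fringe inherited by level $i$, then this is the fringe of the non-pendant edge $PQ$, and $v$ is in the region of $P=o(P)$. Otherwise $v$ is in the region of $o(Q)$. In this case either $P_0=Q_0$, or $P_0Q_0$ is a red edge whose fringe is not inherited. So $P=Q$ or $PQ$ is pendant, and $o(P)=o(Q)$ follows.

\smallskip\noindent\emph{The tree.}
By the claim, the regions of all levels form a rooted tree, which we now make binary. Call a set of parts of one level \emph{admissible} if it is a single part, a red triangle, or a pair of parts each of which has at most one red neighbor outside the pair. The two ends of a red edge are always admissible.

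Tips have empty regions. If $P\in\cP_i$ is not a tip, its children correspond to the set $\cG$ of parts of $\cP_{i+1}$ that lie in $P$ or in a tip adjacent to $P$. If there is no such tip, then $|\cG|\le2$. If there is one, then $|\cG|\le3$ and at most one red edge leaves $\cG$. If there are two, then $|\cG|\le4$ and no red edge leaves $\cG$.

If $|\cG|=3$, then $\cG$ contains an admissible pair: the ends of a red edge if it contains one, and any pair otherwise. If $|\cG|=4$, then its red edges contain a perfect matching, form a path with at most two edges, or form a triangle. In the first two cases $\cG$ splits into two admissible pairs. In the last case we group two parts of the triangle first and then the whole triangle. After discarding empty regions and suppressing nodes with one child, we obtain a decomposition in which each cut has a side that is the union of the regions of an admissible set.

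\smallskip\noindent\emph{The cuts.}
Let $X_0$ be the union of the parts of an admissible set, and $Y_0$ its complement. At most two red edges $P_jQ_j$ join $X_0$ and $Y_0$. Name their ends so that their fringes satisfy $F_j\subseteq Q_j$. Our cut arises from $(X_0,Y_0)$ by moving these fringes to the other side.

By (a), the vertices of $F_j$ have the same neighbors across the cut, except possibly within the other fringe if that lies in $P_j$. For nonempty fringes, $F_2\subseteq P_1$ and $F_1\subseteq P_2$ cannot both hold, as the edges are distinct. So we can delete the fringes one after the other, each time removing a set of equal rows or equal columns. This lowers the rank and the size of a largest induced matching by at most $2$ in total.

In what remains, consider a part $P\subseteq X_0$ with $d$ red neighbors in $Y_0$. By (b), its rows are equal outside $d$ chain graphs. In the $H_t$-semi-free case, they thus have rank at most $1+d(t-1)$. If two or more edges of an induced matching meet $P$, then their other ends lie in distinct red neighbors of $P$. So at most $\max\{1,d\}$ matching edges meet $P$.

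Summing over a single part or an admissible pair, the cut has rank at most $2+2+2(t-1)=2t+2$, and its induced matchings have size at most $2+2=4$. No red edge leaves a triangle, so there both quantities are at most $3$.
\end{proof}

\subsection{A nearly matching lower bound}

\begin{theorem}\label{thm:lower}
For every $t\geq3$, there is an $H_t$-semi-free graph of twin-width at most $2$ and rank-width at least $2t-4$.
\end{theorem}
\begin{proof}
Let $k=t-2$ and $n=qk+1$, where $q$ is sufficiently large in terms of $k$. Let $G$ have vertex set $\mathbb{Z}_n$, with edges between distinct vertices at cyclic distance at most $k$.

\smallskip\noindent\emph{Twin-width.}
Consider the partitions consisting of the intervals $I_j=[jk,jk+s_j-1]$ for $0\le j<q$ and of singletons. Start with all $s_j=1$. Increase $s_{q-1},s_{q-2},\dots,s_0$ by one in turn, and repeat this until the intervals cover $\mathbb{Z}_n$. Throughout, $s_0\le\dots\le s_{q-1}\le s_0+1$. An outside vertex that is not homogeneous to $I_j=[a,b]$ lies in $[a-k,b-k-1]\cup[a+k+1,b+k]$. By the inequalities, this set is contained in $I_{j-1}\cup I_{j+1}$, with indices modulo $q$. So red edges only join cyclically consecutive intervals. At the end all intervals have at least $k$ vertices, and merging consecutive ones keeps the red degree at most~$2$.

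\smallskip\noindent\emph{Half-graphs.}
Let $a_1,\dots,a_r,b_1,\dots,b_r$ form a semi-induced $H_r$. These vertices are within distance $2k$ of $a_1$, so we may treat them as integers. The $a_i$ have the common neighbor $b_r$ and thus differ by at most $2k$. If $a<a'<a''$ are three of them, then each $b_j$ adjacent to $a'$ is adjacent to $a$ or $a''$, and each $b_j$ adjacent to both $a$ and $a''$ is adjacent to $a'$. Hence $a'$ has the middle index, and by reflection we may assume $a_1>\dots>a_r$.

For $j<r$ we now have $a_{j+1}+k<b_j\le a_j+k$. So the interval $[a_r+k+1,a_r+2k]$ contains $a_j$ if $a_j>a_r+k$, and contains $b_j$ otherwise. This gives $r-1\le k$, that is, $r<t$.

\smallskip\noindent\emph{Rank-width.}
Every decomposition has a cut $(X,Y)$ with $|X|,|Y|\geq n/3$. If sufficiently many pairs $\{v,v+1\}$ cross it, then $2k$ of them are far enough apart to form an induced matching, and $\rk(X,Y)\geq2k$. Otherwise, as $n$ is large, there are intervals $I\subseteq X$ and $J\subseteq Y$ of $3k$ vertices each. Deleting their middle thirds leaves two arcs with no edges between them.

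Each arc, suitably oriented and viewed as an interval of integers, starts with $k$ vertices of $X$ and ends with $k$ vertices of $Y$. So each residue class modulo $k$ contains a vertex $u\in X$ of the arc such that $u+k$ is a vertex of the arc in $Y$. Sorted by $u$, these rows $u$ and columns $u+k$ form a triangular $k\times k$ matrix with ones on the diagonal. The two arcs together give $\rk(X,Y)\geq2k$.
\end{proof}

\section{Conclusion}

The WL-dimension is $2$ for twin-width~$1$ and bounded for twin-width~$2$, while it is unbounded from twin-width~$4$ on~\cite{HLPR}. The only remaining case is twin-width~$3$, for which we know neither whether the dimension is bounded nor whether isomorphism is in polynomial time. Our proof does not extend directly, because Lemma~\ref{lem:split} fails along red paths once red degree $3$ is allowed. The subdivision argument for twin-width~$4$ does not transfer either, as subdivisions of large walls have twin-width~$4$~\cite{ACHO}.

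We expect the true dimension for twin-width~$2$ to be far below $591$, and we know no lower bound better than~$2$. Finally, Lemma~\ref{lem:game} makes no reference to twin-width, and it would be interesting to find other classes of unbounded rank-width to which it applies.

\begin{thebibliography}{99}
\bibitem{ACHO} J.~Ahn, D.~Chakraborti, K.~Hendrey, and S.~Oum. Twin-width of subdivisions of multigraphs. arXiv:2306.05334.
\bibitem{AJKPRW} J.~Ahn, H.~Jacob, N.~K\"ohler, C.~Paul, A.~Reinald, and S.~Wiederrecht. Twin-width one. In \emph{STACS 2025}. arXiv:2501.00991.
\bibitem{BBD} P.~Berg\'e, \'E.~Bonnet, and H.~D\'epr\'es. Deciding twin-width at most 4 is NP-complete. In \emph{ICALP 2022}. arXiv:2112.08953.
\bibitem{BGGHPS} B.~Bergougnoux, J.~Gajarsk\'y, G.~Gu\'spiel, P.~Hlin\v{e}n\'y, F.~Pokr\'yvka, and M.~Soko{\l}owski. Sparse graphs of twin-width 2 have bounded tree-width. In \emph{ISAAC 2023}. arXiv:2307.01732.
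\bibitem{BC} \'E.~Bonnet and Y.~Chang. Graphs of twin-width at most 2 have bounded mim-width. arXiv:2611.39623, 2026.
\bibitem{tww1} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: Tractable FO model checking. \emph{J.~ACM}, 69(1), 2022.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.
\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.
\bibitem{GN} M.~Grohe and D.~Neuen. Canonisation and definability for graphs of bounded rank width. \emph{ACM Trans. Comput. Log.}, 24(1), 2023. arXiv:1901.10330.
\bibitem{Gru} B.~Gru{\ss}ien. Capturing polynomial time using modular decomposition. In \emph{LICS 2017}.
\bibitem{GGP} J.~Guo, A.~L.~Gavrilyuk, and I.~Ponomarenko. On the Weisfeiler-Leman dimension of permutation graphs. arXiv:2305.15861.
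\bibitem{HLPR} I.~Heinrich, M.~Lichter, K.~Pakhomenko, and S.~Ra{\ss}mann. Weisfeiler-Leman on graphs of small twin-width. In \emph{WG 2026}, LIPIcs 376, article 26. arXiv:2601.05892.
\bibitem{Hella} L.~Hella. Logical hierarchies in PTIME. \emph{Inf. Comput.}, 129(1):1--19, 1996.
\bibitem{Kal} A.~Kalampakas. Decomposition profiles and Weisfeiler-Leman dimension for graphs of bounded rank width. arXiv:2610.10800, 2026.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J.~Combin. Theory Ser.~B}, 63(1):65--110, 1995.
\end{thebibliography}

\end{document}
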